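\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\res}[2]{{#1}_{\lceil #2}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\ent}{ent}
\DeclareMathOperator{\hgt}{ht}

\title{Mixing of the flip walk on the vertices of nestohedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
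Random adjacent transpositions of a permutation and random rotations of a binary tree both mix in polynomial time. They are instances of the \emph{flip walk} on a graph associahedron. We show that this walk does not always mix in polynomial time: a graph with a single cycle can require exponential time. For every tree on $n$ vertices, and for a larger class of hypergraphs, it mixes in $O(n^4)$ steps, and we determine the worst-case edge expansion up to a constant factor. As an application of the method, we prove that counting the vertices of a graph associahedron is \#P-complete, and NP-hard even up to an exponential factor.
\end{abstract}

\section{Introduction}

The subject of this article is the random walk on the graph of a nestohedron, which we call the \emph{flip walk}. For the graph associahedron of a connected graph $G$ with $n$ vertices, its states are the elimination trees of $G$ and its moves are rotations. We settle the question whether it always mixes in time polynomial in $n$. It does not: it needs time $2^{\Omega(n)}$ for some graphs with exactly one cycle (Theorem~\ref{unicyclic}), and time $n^{\Omega(\sqrt n)}$ for some chordal graphs (Theorem~\ref{splitslow}). On the other hand, it mixes in $O(n^4)$ steps for every tree, and more generally for every block graph. For these graphs the edge expansion is at least $\ln 2/(n-1)$, which is optimal up to a constant factor (Theorem~\ref{main} and Example~\ref{star}).

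So far, polynomial bounds have been obtained one family at a time. For complete graphs the mixing time is $\Theta(n^3\log n)$, by Wilson \cite{Wil}. For paths one gets the triangulation walk of Aldous \cite{Ald}. Its rapid mixing was proved by Molloy, Reed and Steiger \cite{MRS} and by McShine and Tetali \cite{MT}, and the bound was lowered by Eppstein and Frishberg \cite{EF} and then to $\widetilde O(n^2)$ by Alev, Frishberg, Sarantis and Tetali \cite{AFST}. Cycles were treated by Chang, Defant and Frishberg \cite{CDF}. The spectrum and the expansion of other graph associahedra have recently been studied by Gargantini, Pastine, Torres and Valencia-Pabon \cite{GPTV1,GPTV2}. To our knowledge, no polynomial bound was available for arbitrary trees, and no slowly mixing family was known. Our argument also improves on the classical cases in one respect: it shows that associahedra and cyclohedra have edge expansion $\Theta(n^{-1/2})$, removing the logarithmic gap in \cite{EF} and \cite{CDF} (Corollary~\ref{classical}).

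\smallskip
Our starting point is the work of Curien, Delcroix-Oger and Obradovi\'c \cite{CDO}. They decompose a flip into a fusion and a split, and show that these moves are compatible with \emph{restriction} to a smaller hypergraph. They deduce that suitable fibres of restriction, which index the terms of shuffle products, are intervals of their generalised flip order. We borrow the idea of studying flips through these fibres, and use it in two ways. First, a fibre is convex in the ordinary geometric sense. For trees, this lets us view it as a triangulated convex body, as Karzanov and Khachiyan \cite{KK} did for linear extensions. Second, the size of a fibre, which is a number of shuffles, can be computed and made to vary greatly. This creates bottlenecks.

The same computation answers a second question. The number of vertices of a graph associahedron is Postnikov's $G$-Catalan number \cite{Pos}, and Cardinal, Merino and M\"utze \cite{CMM} asked for the complexity of computing it. We prove that it is \#P-complete and NP-hard to approximate within a factor $c^n$, for some $c>1$, already for split graphs. Unless $\mathrm{NP}=\mathrm{RP}$, no efficient sampler can therefore replace the flip walk on general graphs (Theorems~\ref{exact} and~\ref{approx}).

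\medskip
We collect the necessary definitions in \S\ref{reminders}. Rapid mixing is proved in \S\ref{rapid}, slow mixing in \S\ref{slow}, and the results on counting in \S\ref{counting}. In \S\ref{discussion} we compare our method with earlier ones and list some questions that remain open.

\medskip
\noindent\textbf{Notation.} We write $\one_K$ for the indicator vector of a set $K$, $x|_K$ for the restriction of a vector $x$ to $K$, and $\ent(p)=-p\ln p-(1-p)\ln(1-p)$. All implicit constants are absolute.

\section{Reminders on constructs and flips}\label{reminders}

We use the language of \cite{CDO}. The standard facts recalled in \S\ref{constructs} can be found in \cite{DP,Pos}.

\subsection{Hypergraphs and constructs}\label{constructs}

A \emph{hypergraph} $\bH$ on a finite set $H$ is a family of non-empty subsets of $H$, called hyperedges, which includes the singletons. Graphs are the case where hyperedges have at most two elements. For $K\subseteq H$, the hyperedges contained in $K$ form a hypergraph $\bH_K$. A non-empty set $K$ is a \emph{tube} if $\bH_K$ is connected, and the tube is \emph{proper} if $K\neq H$. The union of two tubes that meet is a tube. From now on $\bH$ is connected and $n=|H|$.

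A \emph{construct} of $\bH$ is a rooted tree $X(T_1,\dots,T_k)$. Its root is a non-empty set $X\subseteq H$, and $T_1,\dots,T_k$ are constructs of the connected components $H_1,\dots,H_k$ of $\bH_{H\setminus X}$. Constructs encode the faces of the nestohedron of $\bH$. The vertices are the \emph{constructions}, that is, the constructs all of whose nodes are singletons. For a graph, these are its elimination trees.

The union of a node with all its descendants is a tube, and we call these the tubes of the construct. A family of tubes containing $H$ arises in this way if and only if it is \emph{nested}:
\begin{itemize}
\item[(N1)] of any two members that meet, one contains the other;
\item[(N2)] the union of two or more pairwise disjoint members is never a tube.
\end{itemize}

Contracting an edge of a construct, and taking the union of its two ends, gives a construct. Every construct is a contraction of some construction. A construct whose only non-singleton node is a pair $\{u,v\}$ is a contraction of exactly two constructions: $u$ is the parent of $v$ in one, and the child of $v$ in the other. These two constructions differ by a \emph{flip}, that is, by a fusion of $u$ and $v$ followed by the opposite split. Every construction admits $n-1$ flips, and flips are the edges of the nestohedron.

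\subsection{Restriction and its fibres}

Let $\bK$ be a connected hypergraph on $K\subseteq H$ whose hyperedges are tubes of $\bH$. Then all tubes of $\bK$ are tubes of $\bH$. The following definition is taken from \cite[\S3.4]{CDO} and goes back to \cite{CDO1}.

\begin{definition}
The \emph{restriction} $\res{T}{\bK}$ of a construct $T=X(T_1,\dots,T_k)$ is the following construct of $\bK$. If $X\cap K=\emptyset$, then $K$ lies in some $H_i$, and $\res{T}{\bK}=\res{(T_i)}{\bK}$. Otherwise the root of $\res{T}{\bK}$ is $X\cap K$. Each component of $\bK_{K\setminus X}$ then lies in some $H_i$, and it carries the restriction of $T_i$.
\end{definition}

The restriction of a construction is a construction.

\begin{definition}
Let $(\bK_a)_{a\in A}$ be a finite family of hypergraphs as above, whose vertex sets may overlap, and let $C_a$ be a construction of $\bK_a$. The associated \emph{fibre} is the set $\Omega$ of constructions $T$ of $\bH$ such that $\res{T}{\bK_a}=C_a$ for all $a\in A$.
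\end{definition}

\begin{example}\label{fibres}
\begin{itemize}
\item[a)] For $A=\emptyset$, the fibre consists of all constructions of $\bH$.
\item[b)] When the sets $K_a$ partition $H$, the elements of the fibre are the \emph{shuffles} of the $C_a$. They are the constructions indexing terms of the shuffle product of \cite[\S4]{CDO}.
\item[c)] The constructions of a complete graph are the total orders on $H$. By prescribing their restrictions to some edges, we obtain the set of linear extensions of any poset.
\item[d)] Every interval $[S,T]$ of the Tamari lattice is a fibre. Let $\bH$ be the path on $1,\dots,n$. By the description of the order through inversions \cite{BM} and its mirror image, $U\in[S,T]$ if and only if, for all $a<b$, the vertex $a$ is an ancestor of $b$ in $U$ whenever it is in $S$, and $b$ is an ancestor of $a$ in $U$ whenever it is in $T$. Each of these conditions prescribes the restriction of $U$ to the hypergraph on $\{a,\dots,b\}$ whose only non-singleton hyperedge is the whole set.
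\end{itemize}
\end{example}

\subsection{The flip walk}

Let $\Omega$ be a fibre with at least two elements. A step of the \emph{flip walk} on $\Omega$ chooses one of the $n-1$ flips uniformly at random and, if the result lies in $\Omega$, performs it with probability $1/2$. The walk is symmetric. Its \emph{mixing time} $t_{\rm mix}$ is the first time at which, from every initial state, its law is within total variation distance $1/4$ of the uniform law.

For $\Sigma\subseteq\Omega$, let $\partial\Sigma$ be the set of flips between $\Sigma$ and $\Omega\setminus\Sigma$. The \emph{edge expansion} is
\[
h(\Omega)=\min\bigl\{|\partial\Sigma|/|\Sigma| \;:\; 0<|\Sigma|\le|\Omega|/2\bigr\}.
\]
We write $h(\bH)$ when $\Omega$ is the set of all constructions. For $u\ge1/|\Omega|$, let $\Phi(u)$ be the minimum of $|\partial\Sigma|/(2(n-1)|\Sigma|)$ over all $\Sigma$ with $0<|\Sigma|\le\min(u,\frac12)|\Omega|$. We shall use the two general bounds
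\begin{equation}\label{mixbounds}
\frac{n-1}{2h(\Omega)}\;\le\; t_{\rm mix}\;\le\; 2+\int_{4/|\Omega|}^{16}\frac{4\,du}{u\,\Phi(u)^2}.
\end{equation}
The first is the bottleneck inequality \cite[\S7.2]{LP}. The second is the theorem of Morris and Peres \cite[Theorem 1]{MP}, which applies to chains that stay in place with probability at least $1/2$.

\section{Convexity and rapid mixing}\label{rapid}

\subsection{Fibres as convex cones}

To $x\in\R^H$ we associate a construct $T_{\bH}(x)$. Its root is the set $X$ on which $x$ is minimal, and on each component $H_i$ of $\bH_{H\setminus X}$ we continue with $x|_{H_i}$.

\begin{lemma}\label{cones}
\begin{itemize}
\item[a)] We have $T_{\bH}(x)=U$ if and only if $x$ is constant on each node of $U$ and increases strictly from each node to its children.
\item[b)] We have $\res{T_{\bH}(x)}{\bK}=T_{\bK}(x|_K)$.
\end{itemize}
\end{lemma}
\begin{proof}
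We use induction on $|H|$. In (a), either condition implies that the root of $U$ is the set where $x$ is minimal, and we apply the induction hypothesis to the components of its complement. In (b), let $X$ be that set. If $X\cap K=\emptyset$, we apply the induction hypothesis to the component containing $K$. Otherwise $X\cap K$ is the set where $x|_K$ is minimal. The two sides then have the same root, and their immediate subtrees agree by induction.
\end{proof}

For a construction $T$, let
\[
\sigma_T=\{x\in\R^H : x_u\le x_v \text{ whenever $u$ is the parent of $v$ in $T$}\}.
\]
By Lemma~\ref{cones}(a), the interior of $\sigma_T$ is $\{x:T_{\bH}(x)=T\}$. More generally, for $x\in\sigma_T$, the construct $T_{\bH}(x)$ is obtained from $T$ by contracting the edges on which $x$ is constant. Every vector with distinct coordinates lies in the interior of exactly one $\sigma_T$. Taking closures in Lemma~\ref{cones}(b), we see that $x\in\sigma_T$ implies $x|_K\in\sigma_{\res{T}{\bK}}$.

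The next lemma is an unoriented form of the compatibility between restriction and the flip order established in \cite[\S3.4]{CDO}.

\begin{lemma}\label{flipres}
If $T$ and $T'$ differ by a flip, then $\res{T}{\bK}$ and $\res{T'}{\bK}$ are equal or differ by a flip.
\end{lemma}
\begin{proof}
Let $U$ be the construct obtained by the fusion. Choose $x$ with $T_{\bH}(x)=U$ that takes different values on different nodes. Then $x\in\sigma_T\cap\sigma_{T'}$, so $T_{\bK}(x|_K)$ is a contraction of both restrictions. At most one pair of coordinates of $x|_K$ is equal. Hence $T_{\bK}(x|_K)$ either is a construction or has a pair as its only non-singleton node.
\end{proof}

\begin{proposition}\label{fibreconvex}
For every non-empty fibre $\Omega$, the set $\bigcup_{T\in\Omega}\sigma_T$ is convex.
\end{proposition}
\begin{proof}
Let $O$ be the set of all $x$ such that $T_{\bK_a}(x|_{K_a})=C_a$ for every $a$. By Lemma~\ref{cones}(a), it is defined by strict linear inequalities, so it is open and convex. By Lemma~\ref{cones}(b), a vector with distinct coordinates lies in $O$ if and only if $T_{\bH}(x)\in\Omega$. Such vectors are dense in $O$ and in each $\sigma_T$. The union is therefore the closure of $O$.
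\end{proof}

\subsection{Convex hypergraphs}

We now truncate the cones so that they all have the same volume. Let $E=\R^H/\R\one_H$, a space of dimension $m=n-1$. We keep the notation $\sigma_T$ for the image of this cone in $E$.

Let $T$ be a construction. For each vertex $v$ other than the root, let $K_v$ be the tube formed by $v$ and its descendants, and put $y_v=x_v-x_u$, where $u$ is the parent of $v$. Then $x=\sum_v y_v\one_{K_v}$ in $E$. The map $x\mapsto(y_v)$ is an isomorphism $E\to\R^m$ that sends the image of $\mathbb Z^H$ onto $\mathbb Z^m$. Consequently, the volume on $E$ defined by these coordinates does not depend on $T$. We set
\[
\Delta_T=\Bigl\{x\in E : y_v\ge0 \text{ for all } v,\ \sum_v y_v\le1\Bigr\},\qquad Q_\Omega=\bigcup_{T\in\Omega}\Delta_T .
\]
Each $\Delta_T$ is a simplex of volume $1/m!$, whose vertices are $0$ and the vectors $\one_{K_v}$. These simplices have disjoint interiors, so $\vol Q_\Omega=|\Omega|/m!$.

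\begin{definition}\label{convexdef}
The hypergraph $\bH$ is \emph{convex} if, for any two tubes $K$ and $L$ that meet, either $K\cap L$ is a tube, or $K\cup L=H$ and $K\cap L$ has exactly two connected components.
\end{definition}

\begin{example}\label{convexex}
A \emph{block graph} is a connected graph whose blocks are complete. In such a graph, two vertices are joined by a unique induced path, and this path lies in every tube containing both. Hence block graphs are convex. They include trees, complete graphs and line graphs of trees.

Cycles are convex, since two arcs with disconnected intersection cover the cycle and meet in two arcs. The hypergraphs of simplices and hypercubes in \cite[\S2.3]{CDO} are convex as well.
\end{example}

\begin{remark}
The condition in Definition~\ref{convexdef} is due to Suyama \cite{Suy}, who showed that it characterises the nestohedra whose toric variety is weak Fano. When $\Omega$ consists of all constructions, the next proposition restates one direction of his theorem. We give a direct proof.
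\end{remark}

\begin{proposition}\label{body}
If $\bH$ is convex, then $Q_\Omega$ is convex for every non-empty fibre $\Omega$.
\end{proposition}
\begin{proof}
Let $Q$ be the convex hull of $0$ and of the vectors $\one_K$, for $K$ a proper tube. It contains every $\Delta_T$. We first show that it is their union.

Let $x\in Q$. The families $(\lambda_K)$ of non-negative numbers, indexed by proper tubes, with $\sum\lambda_K\le1$ and $x=\sum\lambda_K\one_K$ in $E$, form a non-empty compact set. Choose one for which
\[
\Bigl(\sum\lambda_K,\ \sum\lambda_K|K|,\ -\sum\lambda_K|K|^2\Bigr)
\]
is lexicographically minimal. We claim that its support, together with $H$, is nested. If not, one of the following identities lets us move a small amount of weight from its left-hand side to its right-hand side. Recall that $\one_H=0$ in $E$.
\begin{itemize}
\item If (N2) fails for $K_1,\dots,K_j$, with union $K$, we use $\sum_i\one_{K_i}=\one_K$. The first entry decreases.
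\item If (N1) fails for $K$ and $L$, and $K\cup L\neq H$, then $K\cup L$ and $K\cap L$ are proper tubes. We use $\one_K+\one_L=\one_{K\cup L}+\one_{K\cap L}$. The first two entries are unchanged and the third decreases.
\item If (N1) fails for $K$ and $L$, and $K\cup L=H$, we use $\one_K+\one_L=\sum_J\one_J$, where $J$ ranges over the at most two components of $K\cap L$. The first entry does not increase and the second decreases.
\end{itemize}
Each case contradicts minimality. The support therefore consists of tubes of a single construction $T$, and $x\in\Delta_T$.

For $x\in\sigma_T$, the number $\sum_v y_v$ is the sum of the increments of $x$ along the edges of $T_{\bH}(x)$. It does not depend on which cone containing $x$ is used. It follows that $Q\cap\sigma_T=\Delta_T$. Thus $Q_\Omega=Q\cap\bigcup_{T\in\Omega}\sigma_T$, and we conclude by Proposition~\ref{fibreconvex}.
\end{proof}

\subsection{Expansion of the fibres}

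The function $\osc(x)=\max_v x_v-\min_v x_v$ is a norm on $E$. For $r>0$, put
\[
B_r=\{x\in Q_\Omega:\osc(x)\le r\},\qquad \beta(r)=\vol B_r/\vol Q_\Omega>0 .
\]
The vertices of the simplices have norm at most $1$, so $\beta(1)=1$. The proof of the next lemma follows Bobkov's derivation of isoperimetric inequalities from the Brunn--Minkowski inequality \cite{Bob}.

\begin{lemma}\label{iso}
Let $\bH$ be convex, let $\Omega$ be a fibre, and let $\Sigma\subseteq\Omega$ be such that $p=|\Sigma|/|\Omega|\in(0,1)$. Then, for all $r>0$,
\[
\ent(p)+\ln\beta(r)\;\le\;2rm\,\frac{|\partial\Sigma|}{|\Omega|}.
\]
\end{lemma}
\begin{proof}
Let $A$ and $A'$ be the unions of the simplices $\Delta_T$ for $T\in\Sigma$ and for $T\in\Omega\setminus\Sigma$, respectively. For a compact set $Y\subseteq Q_\Omega$ and $0<\varepsilon<1$, put $Y_\varepsilon=(1-\varepsilon)Y+\varepsilon B_r$. By Proposition~\ref{body}, $B_r$ is convex and $Y_\varepsilon\subseteq Q_\Omega$. The Brunn--Minkowski inequality gives $\vol Y_\varepsilon\ge(\vol Y)^{1-\varepsilon}(\vol B_r)^\varepsilon$. Writing $\beta=\beta(r)$, we obtain
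\begin{equation}\label{lowerBM}
\frac{\vol(A_\varepsilon\cap A'_\varepsilon)}{\vol Q_\Omega}
\ge p\Bigl(\frac{\beta}{p}\Bigr)^{\varepsilon}+(1-p)\Bigl(\frac{\beta}{1-p}\Bigr)^{\varepsilon}-1
\ge\varepsilon\bigl(\ent(p)+\ln\beta\bigr).
\end{equation}

We next show that $A_\varepsilon\cap A'_\varepsilon\subseteq(A\cap A')_\varepsilon$. Let
\[
z=(1-\varepsilon)a+\varepsilon b=(1-\varepsilon)a'+\varepsilon b',\qquad a\in A,\ a'\in A',\ b,b'\in B_r .
\]
The segment $[a,a']$ lies in the union of the closed sets $A$ and $A'$, so it contains a point $a''=(1-t)a+ta'$ of $A\cap A'$. Then $z=(1-\varepsilon)a''+\varepsilon((1-t)b+tb')$, as required.

Let $x\in\Delta_T\cap\Delta_{T'}$, with $T\in\Sigma$ and $T'\in\Omega\setminus\Sigma$. The construct $T_{\bH}(x)$ is a contraction of both $T$ and $T'$, so at least one of the coordinates $y_v$ attached to $T$ vanishes at $x$. If exactly one does, then $T'$ is the corresponding flip of $T$. Hence $A\cap A'$ is covered by one facet $W=\Delta_T\cap\{y_v=0\}$ for each element of $\partial\Sigma$, together with finitely many faces $F$ of codimension at least two.

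We have $\vol F_\varepsilon=O(\varepsilon^2)$ as $\varepsilon\to0$, with a constant that may here depend on $\bH$. On $W_\varepsilon$ we have $|y_v|\le\varepsilon r$, while the other coordinates lie within $O(\varepsilon)$ of a standard simplex of dimension $m-1$. Thus $\vol W_\varepsilon\le 2r\varepsilon/(m-1)!+O(\varepsilon^2)$. Since $\vol Q_\Omega=|\Omega|/m!$, the left-hand side of \eqref{lowerBM} is at most $2rm\varepsilon|\partial\Sigma|/|\Omega|+O(\varepsilon^2)$. We divide by $\varepsilon$ and let $\varepsilon\to0$.
\end{proof}

Let $\hgt(T)$ be the largest number of edges on a path from the root of $T$ to a leaf, and let $\hgt(\Omega)$ be the average of $\hgt(T)$ over $T\in\Omega$. We can now prove the main result of this section.

\begin{theorem}\label{main}
Let $\bH$ be a convex hypergraph on $n$ vertices, for instance a tree or a block graph. Let $\Omega$ be a fibre with at least two elements, for instance the set of all constructions. Then:
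\begin{itemize}
\item[a)] $h(\Omega)\ge\ln2/(n-1)$;
\item[b)] the flip walk on $\Omega$ has mixing time $O(n^4)$;
\item[c)] $h(\Omega)\ge1/\bigl(96(\hgt(\Omega)+\ln n)\bigr)$.
\end{itemize}
\end{theorem}
\begin{proof}
Let $\Sigma\subseteq\Omega$ with $p=|\Sigma|/|\Omega|\in(0,\frac12]$. Lemma~\ref{iso}, with $r=1$, gives
\[
|\partial\Sigma|/|\Sigma|\ge\ent(p)/(2mp).
\]
By concavity $\ent(p)\ge2p\ln2$, which proves (a). Since also $\ent(p)\ge p\ln(1/p)$, we have $\Phi(u)\ge\ln(1/\min(u,\frac12))/(4m^2)$. The integral $\int_0^{1/2}du/(u\ln^2u)$ is finite, so (b) follows from \eqref{mixbounds}.

For (c), let $\eta$ be the mean of $\osc$ on $Q_\Omega$. A uniform point of $\Delta_T$ has coordinates $y_v=\xi_v/Z$, where $(\xi_v)_{v\in H}$ are independent exponential variables of mean $1$ and $Z$ is their sum. Moreover, $Z$ has mean $n$ and is independent of the point. The norm of the point is $M/Z$, where $M$ is the largest sum of the $\xi_v$ along a path issued from the root, the root being omitted. Its mean is therefore $\EE M/n$. As $\EE\,\ee^{\xi_v/2}=2$, Jensen's inequality gives $\ee^{\EE M/2}\le\EE\,\ee^{M/2}\le n2^{\hgt(T)}$. Averaging over $T$, we find
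\[
\eta\le2(\hgt(\Omega)+\ln n)/n .
\]

Borell's lemma \cite{Bor} states that, if $\mu$ is the uniform law on a convex body and $D$ is a symmetric convex set with $\mu(D)=\theta>\frac12$, then $1-\mu(tD)\le\theta\bigl(\frac{1-\theta}{\theta}\bigr)^{(t+1)/2}$ for $t\ge1$. For $D=\{\osc\le4\eta\}$, Markov's inequality gives $\theta\ge\frac34$. Hence $1-\beta(4t\eta)\le\ee^{-t/2}$.

Take $t=6\ln(1/p)$ and $r=4t\eta$. Then $1-\beta(r)\le p^3\le p/4$, so $\ln\beta(r)\ge-p/2$. We also have $\ent(p)\ge p\ln(1/p)+p/2$. Lemma~\ref{iso} now yields
\[
p\ln(1/p)\le48\,\eta m\ln(1/p)\,|\partial\Sigma|/|\Omega| .
\]
Thus $|\partial\Sigma|/|\Sigma|\ge1/(48\eta m)$, which proves (c).
\end{proof}

\begin{corollary}\label{classical}
The graphs of the associahedron and of the cyclohedron of dimension $n-1$ have edge expansion $\Theta(n^{-1/2})$.
\end{corollary}
\begin{proof}
The upper bounds $O(n^{-1/2})$ are proved in \cite{EF} and \cite{CDF}. The constructions of a path are the binary trees with $n$ nodes, whose average height is $O(\sqrt n)$ \cite{FO}. A construction of a cycle consists of a root followed by a construction of a path. We conclude by Example~\ref{convexex} and Theorem~\ref{main}(c).
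\end{proof}

\begin{example}\label{star}
Theorem~\ref{main}(a) is optimal up to a constant factor, even for trees. Let $G$ be a star on $n\ge4$ vertices. A construction consists of a chain of leaves of $G$, followed by the centre, which has the remaining $j$ leaves as children. There are $(n-1)!/j!$ constructions for each $j$, so the mean of $j$ is less than $1$.

Fix two leaves $a,b$, and let $\Sigma$ be the set of constructions in which $a$ is an ancestor of $b$. One of $a,b$ is an ancestor of the other unless both are children of the centre, which has probability at most $1/(n-1)$. Hence $\Sigma$ has probability between $\frac13$ and $\frac12$. A flip leaving $\Sigma$ exchanges $a$ with its only child, and this child must be $b$ or the centre. By symmetry between the leaves, each of these two configurations has probability at most $1/(n-2)$. Thus $h(G)\le6/(n-2)$.
\end{example}

\section{Shuffles and slow mixing}\label{slow}

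In the rest of the article all hypergraphs are connected graphs. By Lemma~\ref{flipres}, the flip walk of a graph projects to a sequence of flips of any connected subgraph. A construction of the subgraph is visited with a frequency proportional to the size of its fibre. We first compute these sizes.

\subsection{The number of shuffles}

Let $G_0$ be a connected graph on $V$, and let $(N_\ell)_{\ell\in L}$ be a family of non-empty cliques of $G_0$, with repetitions allowed. Let $G$ be obtained by adding, for each $\ell\in L$, a new vertex $\ell$ whose neighbourhood is $N_\ell$. For a construction $C$ of $G_0$, let $F(C)$ be the number of constructions of $G$ that restrict to $C$. This is the number of shuffles of $C$ with the new vertices.

\begin{lemma}\label{shuffles}
Let $\xi_K$ be independent exponential variables of mean $1$, indexed by the tubes $K$ of $C$, including $V$. Put $x=\sum_K\xi_K\one_K\in\R^V$. Then
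\[
F(C)=\EE\prod_{\ell\in L}\Bigl(1+\max_{v\in N_\ell}x_v\Bigr).
\]
\end{lemma}
\begin{proof}
For $x\in\R_{\ge0}^V$, let $\gamma_{G_0}(x)$ be the integral, over $t\ge0$, of the number of connected components of $\{v:x_v>t\}$. The map $\xi\mapsto\sum_K\xi_K\one_K$ is a volume-preserving bijection from the non-negative orthant onto $\sigma_C^+=\sigma_C\cap\R_{\ge0}^V$. For $x\in\sigma_C^+$, the set $\{v:x_v>t\}$ is a union of tubes of $C$, and by (N2) the maximal ones are its components. A tube $K$ occurs as a component for $t$ in an interval of length $\xi_K$. Hence $\gamma_{G_0}(x)=\sum_K\xi_K$. It follows that $\ee^{-\gamma_{G_0}}$ has integral $1$ on $\sigma_C^+$, where it is the density of the random vector in the statement.

The same argument applies to each construction $T$ of $G$. By Lemma~\ref{cones}(b), the cones $\sigma_T^+$ with $T$ restricting to $C$ partition $\sigma_C^+\times\R_{\ge0}^L$, up to a null set. Thus $F(C)$ is the integral of $\ee^{-\gamma_G}$ over this product.

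Since $N_\ell$ is a clique, adding $\ell$ to a set of vertices creates one new component if the set misses $N_\ell$, and otherwise leaves the number of components unchanged. Therefore
\[
\gamma_G(x,z)=\gamma_{G_0}(x)+\sum_{\ell\in L}\max\Bigl(0,\,z_\ell-\max_{v\in N_\ell}x_v\Bigr).
\]
We integrate over each $z_\ell$, using $\int_0^\infty\ee^{-\max(0,z-a)}dz=1+a$ for $a\ge0$.
\end{proof}

When $G_0$ is complete, $G$ is a \emph{split graph}, and in particular it is chordal. A construction of $G_0$ is then an ordering $C=(v_1,\dots,v_s)$ of $V$, listed from the root. We write $V_i=\{v_1,\dots,v_i\}$ and put
\begin{equation}\label{weights}
w(Y)=|Y|+|\{\ell:N_\ell\subseteq Y\}|\quad(Y\subseteq V),\qquad I(C)=\prod_{i=1}^s\frac1{w(V_i)} .
\end{equation}

\begin{lemma}\label{splitcount}
Suppose that $G_0$ is complete, and let $n=|V|+|L|$. Then $I(C)$ is the integral of $\prod_\ell\max_{v\in N_\ell}x_v$ over $\sigma_C\cap[0,1]^V$, and
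\[
n!\,I(C)\le F(C)\le\ee\, n!\,I(C).
\]
\end{lemma}
\begin{proof}
Write $t_i=x_{v_i}$ and $k_i=w(V_i)-w(V_{i-1})-1$, where $V_0=\emptyset$. On $\sigma_C$, the product of the maxima is $\prod_i t_i^{k_i}$. Integrating successively in $t_1,\dots,t_s$ gives the first claim. Since $w(V)=n$, it also gives
\[
\int_{0\le t_1\le\dots\le t_s}\ee^{-t_s}\prod_i t_i^{k_i}\,dt=n!\,I(C).
\]
By Lemma~\ref{shuffles}, $F(C)$ is this integral with $(1+t_i)^{k_i}$ in place of $t_i^{k_i}$. The lower bound follows at once. The upper bound follows by translating all the variables by $1$.
\end{proof}

\subsection{Two bottlenecks}

Theorem~\ref{main} fails as soon as trees are replaced by graphs with one cycle.

\begin{theorem}\label{unicyclic}
For $s\ge1$, let $G$ be obtained from a cycle of length $2s+2$ by attaching $64s$ leaves to each of two opposite vertices, so that $n=130s+2$. Then
\[
h(G)\le64\,\ee\,n^2\,2^{-s},
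\]
and the flip walk has mixing time $2^{\Omega(n)}$.
\end{theorem}
\begin{proof}
Let $G_0$ be the cycle and let $u,v$ be the two chosen vertices. Removing them leaves two arcs $A$ and $B$, with $s$ vertices each. Put $M=2s+2$ and $k=64s$. For a construction $C$ of $G_0$, let $d=d(C)\ge1$ be the number of tubes of $C$ that contain both $u$ and $v$. We claim that
\begin{equation}\label{twosided}
(2k)!\binom{2k+d-1}{d-1}\le F(C)\le\ee\,2^M(2k)!\binom{2k+d-1}{d-1}.
\end{equation}

In Lemma~\ref{shuffles}, let $Z$ be the sum of the $\xi_K$ over these $d$ tubes, and let $Z'$ be the sum of the other $M-d$ variables. Then $x_u,x_v\ge Z$ and $x_u+x_v\le2Z+Z'$. By the inequality between the arithmetic and geometric means,
\[
\EE Z^{2k}\le F(C)=\EE\,(1+x_u)^k(1+x_v)^k\le\EE\,(1+Z+Z'/2)^{2k}.
\]
The two outer terms are $(2k)!$ times the coefficients of $t^{2k}$ in
\[
(1-t)^{-d}\qquad\text{and}\qquad(1-t)^{-d}\cdot\ee^t(1-t/2)^{-(M-d)} .
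\]
The coefficients of $(1-t)^{-d}$ are non-decreasing. Those of $\ee^t(1-t/2)^{-(M-d)}$ are non-negative and sum to $\ee\,2^{M-d}$. This proves \eqref{twosided}.

Let $\Sigma$ be the set of constructions of $G$ whose restriction to $G_0$ has its root in $A$. The reflection exchanging $A$ and $B$ shows that $\Sigma$ contains at most half of all constructions. A construction of $G_0$ that starts by removing the vertices of $A$, in their order along the arc, has $d=s+1$. Hence
\[
|\Sigma|\ge(2k)!\binom{2k+s}{s}\ge(2k)!\,(2k/s)^s=(2k)!\,128^s .
\]

Consider a flip from $T\in\Sigma$ to $T'\notin\Sigma$, and let $C$ be the restriction of $T$ to $G_0$. Its root $a\in A$ has a single child $b$, because $G_0-a$ is connected. By Lemma~\ref{flipres}, the restriction of $T'$ is obtained from $C$ by a flip that changes the root. Its root is therefore $b$, and $b\notin A$. Either $b\in\{u,v\}$, or removing $a$ and $b$ separates $u$ from $v$. In both cases $d(C)=2$.

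The number of constructions of $G_0$ is $M$ times a Catalan number, namely $\binom{2M-2}{M-1}\le4^M$. Each construction of $G$ has fewer than $n$ flips. So \eqref{twosided} gives
\[
|\partial\Sigma|\le n\cdot4^M\cdot\ee\,2^M(2k)!\,(2k+1)\le\ee\,n^2\,64^{s+1}(2k)! .
\]
Dividing by $|\Sigma|$ gives the bound on $h(G)$, and \eqref{mixbounds} gives the bound on the mixing time.
\end{proof}

Nor can block graphs be replaced by chordal graphs.

\begin{theorem}\label{splitslow}
Let $A$ and $B$ be disjoint sets of the same odd cardinality $k$. Let $G$ be the split graph with clique $V=A\cup B$ and, for each $(a,b)\in A\times B$, one further vertex with neighbourhood $\{a,b\}$. Thus $n=k^2+2k$. Then $h(G)\le n^{-\Omega(\sqrt n)}$, and the flip walk has mixing time $n^{\Omega(\sqrt n)}$.
\end{theorem}
\begin{proof}
Put $q=(k+1)/2$. For an ordering $C$ of $V$, let $a_i=|V_i\cap A|$ and $b_i=|V_i\cap B|$. Then
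\[
w(V_i)=(a_i+1)(b_i+1)-1\ge\tfrac i4\bigl(\min(a_i,b_i)+1\bigr).
\]
Let $\Sigma$ be the set of constructions whose restriction to $V$ satisfies $a_k\ge q$. By symmetry, it contains exactly half of all constructions.

There are $k!^2$ orderings that list $A$ before $B$. For these, $w(V_i)=i$ when $i\le k$, and $w(V_{k+j})=k+j+kj\le3kj$ when $j\ge1$. By Lemma~\ref{splitcount}, $|\Sigma|\ge n!\,(3k)^{-k}$.

A flip of an ordering is an adjacent transposition. So, by Lemma~\ref{flipres}, if $T\in\Sigma$ has a flip leaving $\Sigma$, then its restriction $C$ satisfies $(a_k,b_k)=(q,q-1)$. In that case $\min(a_i,b_i)\ge i-q$ for $q\le i\le k$, and $\min(a_i,b_i)\ge q-1$ for $i>k$. Hence
\[
I(C)\le\frac{16^k}{(2k)!\,q!\,q^k}\le\frac{32^k}{(2k)!\,q!\,k^k}.
\]
Summing over at most $(2k)!$ orderings, we get $|\partial\Sigma|\le n\cdot\ee\,n!\cdot32^k/(q!\,k^k)$. Therefore $h(G)\le\ee\,n\,96^k/q!=n^{-\Omega(\sqrt n)}$, and we conclude by \eqref{mixbounds}.
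\end{proof}

\section{Counting constructions}\label{counting}

Let $N(G)$ be the number of constructions of $G$. For a split graph presented as in \S\ref{slow}, put $I(G)=\sum_C I(C)$, where $C$ ranges over the orderings of the clique $V$. By Lemma~\ref{splitcount},
\begin{equation}\label{NI}
n!\,I(G)\le N(G)\le\ee\,n!\,I(G).
\end{equation}

\subsection{Exact counting}

\begin{lemma}\label{oracle}
With an oracle for $N$ on connected split graphs, $I(G)$ can be computed in polynomial time.
\end{lemma}
\begin{proof}
Put $P(z)=\int_{[0,z]^V}\prod_\ell(1+\max_{v\in N_\ell}x_v)\,dx$. Expanding the product and rescaling shows that $P$ is a polynomial of degree $n$. By Lemma~\ref{splitcount}, its leading coefficient is $I(G)$.

Let $G_j$ be obtained from $G$ by adding $j$ more vertices with neighbourhood $V$. On each cone, the random vector of Lemma~\ref{shuffles} has density $\ee^{-\max_v x_v}$. Summing over the orderings of $V$, we obtain
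\[
N(G_j)=\int_0^\infty\ee^{-z}(1+z)^jP'(z)\,dz .
\]
For $0\le j<n$, these are $n$ linear equations in the $n$ coefficients of $P'$. Their matrix has integer entries of polynomial bit length. It is invertible, because a polynomial of degree less than $n$ that is orthogonal to all these $(1+z)^j$ is orthogonal to itself. Solving the system gives $I(G)$.
\end{proof}

\begin{theorem}\label{exact}
Computing $N(G)$ is \#P-complete under polynomial-time Turing reductions, even for connected split graphs.
\end{theorem}
\begin{proof}
Constructions can be recognised in polynomial time, so the problem is in \#P. We reduce from counting the linear extensions of a poset $(V,\prec)$, which is \#P-complete by Brightwell and Winkler \cite{BW}.

Let $s=|V|$, and let $\mu$ be the number of pairs $u\prec v$. For $Y\subseteq V$, let $f(Y)$ count those pairs with $v\in Y$, and let $g(Y)$ count those with $u,v\in Y$. Given integers $a,b\ge1$, we attach the following vertices to the clique $V$:
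\begin{itemize}
\item for each $v\in V$, exactly $a-1+|\{u:u\prec v\}|$ vertices with neighbourhood $\{v\}$;
\item for each pair $u\prec v$, exactly $b$ vertices with neighbourhood $\{u,v\}$.
\end{itemize}
By \eqref{weights}, the value of $I$ on the resulting graph is
\[
R(a,b)=\sum_C\prod_{i=1}^s\frac1{ai+f(V_i)+b\,g(V_i)} .
\]

Multiplying the rational function $R$ by $\prod_{i=1}^s\prod_{j,l=0}^{\mu}(ai+j+bl)$ gives a polynomial of degree at most $D=s(\mu+1)^2$. By Lemma~\ref{oracle}, we can compute its values on $\{1,\dots,D+1\}^2$ and recover it by interpolation, all in polynomial time. We thus obtain the rational function $R(a,-1)$.

The number $f(Y)-g(Y)$ counts the pairs $u\prec v$ with $v\in Y$ and $u\notin Y$. It vanishes for every $Y=V_i$ exactly when $C$ is a linear extension. The number of linear extensions is therefore $s!\lim_{a\to0}a^sR(a,-1)$.
\end{proof}

\subsection{Approximate counting and sampling}

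We use the following consequence of the PCP theorem; see Berman and Karpinski \cite{BK}. There is $\varepsilon_0>0$ such that, given a graph with $s$ vertices and maximum degree at most $3$, it is NP-hard to estimate its independence number with additive error $\varepsilon_0s$.

By a \emph{sampler} we mean a randomised algorithm that, given $G$ and $\varepsilon>0$, runs in time polynomial in $n$ and $1/\varepsilon$ and returns a construction whose law is within total variation distance $\varepsilon$ of the uniform law.

\begin{theorem}\label{approx}
There is $c>1$ such that it is NP-hard to approximate $N(G)$ within a factor $c^n$ for connected split graphs $G$ on $n$ vertices. Unless $\mathrm{NP}=\mathrm{RP}$, there is no sampler for these graphs.
\end{theorem}
\begin{proof}
Fix an integer $k\ge2$ with $4/\ln k<\varepsilon_0$. Let $\Gamma$ be a graph of maximum degree at most $3$ on a set $V$ of size $s$. Let $\alpha$ be its independence number, and put $\tau=s-\alpha$. Let $G$ be obtained from the clique $V$ by attaching, for each edge $uv$ of $\Gamma$, exactly $k$ vertices with neighbourhood $\{u,v\}$. Then $n\le3ks$, and $w(Y)=|Y|+k\,g(Y)$, where $g(Y)$ is now the number of edges of $\Gamma$ inside $Y$.

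Deleting one end of each edge inside $Y$ leaves an independent set, so $g(Y)\ge|Y|-\alpha$. Every ordering therefore satisfies $\prod_iw(V_i)\ge\alpha!\,k^\tau\tau!$. Hence $I(G)\le\binom s\alpha k^{-\tau}\le2^sk^{-\tau}$.

On the other hand, there are $\alpha!\,\tau!$ orderings that begin with a given maximum independent set. For these, $w(V_i)=i$ when $i\le\alpha$, and $w(V_{\alpha+j})\le s+3kj\le3k(s+j)$. Thus
\[
\prod_iw(V_i)\le\alpha!\,(3k)^\tau\,\tau!\binom{s+\tau}{\tau}\le\alpha!\,\tau!\,12^sk^\tau ,
\]
and $I(G)\ge12^{-s}k^{-\tau}$. With \eqref{NI}, these two estimates give
\[
\bigl|\ln(N(G)/n!)+\tau\ln k\bigr|\le3s .
\]
Put $c=\ee^{1/(3k)}$. An approximation of $N(G)$ within a factor $c^n\le\ee^s$ determines $\tau$, and hence $\alpha$, with error at most $4s/\ln k<\varepsilon_0s$. This proves the first claim.

The second follows by the reduction of Jerrum, Valiant and Vazirani \cite{JVV}. A uniform construction has root $v$ with probability $\prod_iN(G_i)/N(G)$, where the $G_i$ are the components of $G-v$. These are again split graphs. With a sampler we can find a vertex $v$ for which this probability is at least $1/(2n)$, and estimate it within a factor $1+1/n$. This takes polynomial time and fails with probability at most $1/(4n)$. We then continue with the $G_i$. After at most $n$ such estimates we know $N(G)$ within a factor $\ee$, with probability at least $\frac34$. By the first part $\mathrm{NP}\subseteq\mathrm{BPP}$, which implies $\mathrm{NP}=\mathrm{RP}$.
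\end{proof}

\section{Discussion}\label{discussion}

\subsection{Intervals and convex fibres}

In \cite[\S4.2]{CDO}, the constructs with prescribed restrictions are shown to form an interval of the generalised flip order. There, the sets $K_a$ are consecutive blocks of a hereditarily ordered hypergraph. Proposition~\ref{fibreconvex} is a geometric counterpart of this statement for constructions. It says nothing about an order, but it allows overlapping sets and arbitrary hypergraphs.

Convexity of the cones alone does not imply rapid mixing, since it also holds for the graphs of \S\ref{slow}. What Theorem~\ref{main} needs is that the union remains convex after the cones are cut down to simplices of equal volume. Definition~\ref{convexdef} guarantees this.

\subsection{Earlier mixing bounds}

The passage from a triangulated convex body to the expansion of its dual graph is due to Karzanov and Khachiyan \cite{KK}. The gain obtained from the better expansion of small sets was developed by Kannan, Lov\'asz and Montenegro \cite{KLM}. By Example~\ref{fibres}, Theorem~\ref{main} covers linear extensions, triangulations of a polygon, Tamari intervals and elimination trees of trees with a single argument.

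For several of these families, special methods give better mixing times than $O(n^4)$. The known bounds are $O(n^3\log n)$ for linear extensions \cite{Wil}, $\widetilde O(n^2)$ for associahedra \cite{AFST}, and $O(n^3\log^3n)$ for cyclohedra \cite{CDF}. For the last two families our improvement concerns only the expansion, for which \cite{EF,CDF} give the lower bound $\Omega(1/(\sqrt n\log n))$.

\subsection{Future work}

\begin{enumerate}
\item Among block graphs on $n$ vertices, the largest mixing time is $O(n^4)$ and, because of the complete graph, $\Omega(n^3\log n)$. Is the lower bound the true order?
\item Which classes between block graphs and chordal graphs have polynomial mixing? Interval graphs and the right-filled graphs of \cite{BM,CDO} are natural first cases.
\item The example of Theorem~\ref{unicyclic} contains a long cycle. Is the mixing time polynomial for graphs whose blocks have bounded size?
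\item Fusions and splits define a walk on all the faces of a nestohedron. Does it mix rapidly for every convex hypergraph?
\end{enumerate}

\begin{thebibliography}{99}
\bibitem{Ald} D. Aldous, Triangulating the circle, at random, \emph{Amer. Math. Monthly} 101 (1994).
\bibitem{AFST} V. L. Alev, D. Frishberg, M. Sarantis, P. Tetali, Faster mixing for triangulations via transport flows, arXiv:2605.02067.
\bibitem{BM} E. Barnard, T. McConville, Lattices from graph associahedra and subalgebras of the Malvenuto--Reutenauer algebra, \emph{Algebra Universalis} 82 (2021).
\bibitem{BK} P. Berman, M. Karpinski, On some tighter inapproximability results, \emph{Proc. ICALP} 1999.
\bibitem{Bob} S. G. Bobkov, Isoperimetric and analytic inequalities for log-concave probability measures, \emph{Ann. Probab.} 27 (1999).
\bibitem{Bor} C. Borell, Convex measures on locally convex spaces, \emph{Ark. Mat.} 12 (1974).
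\bibitem{BW} G. Brightwell, P. Winkler, Counting linear extensions, \emph{Order} 8 (1991).
\bibitem{CMM} J. Cardinal, A. Merino, T. M\"utze, Efficient generation of elimination trees and graph associahedra, \emph{Proc. SODA} 2022; full version arXiv:2106.16204.
\bibitem{CDF} W. Chang, C. Defant, D. Frishberg, Mixing on generalized associahedra, arXiv:2408.05611.
\bibitem{CDO} P.-L. Curien, B. Delcroix-Oger, J. Obradovi\'c, Generalised flip order on the faces of nestohedra, arXiv:2607.20132.
\bibitem{CDO1} P.-L. Curien, B. Delcroix-Oger, J. Obradovi\'c, Tridendriform algebras on hypergraph polytopes, \emph{Algebr. Comb.} 8 (2025).
\bibitem{DP} K. Do\v sen, Z. Petri\'c, Hypergraph polytopes, \emph{Topology Appl.} 158 (2011).
\bibitem{EF} D. Eppstein, D. Frishberg, Improved mixing for the convex polygon triangulation flip walk, \emph{Proc. ICALP} 2023; arXiv:2207.09972.
\bibitem{FO} P. Flajolet, A. Odlyzko, The average height of binary trees and other simple trees, \emph{J. Comput. System Sci.} 25 (1982).
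\bibitem{GPTV1} A. Gargantini, A. Pastine, P. Torres, M. Valencia-Pabon, Spectral properties of stellohedra, \emph{Procedia Comput. Sci.} 273 (2025).
\bibitem{GPTV2} A. Gargantini, A. Pastine, P. Torres, M. Valencia-Pabon, On the spectrum and expansion of graph associahedra, arXiv:2608.25108.
\bibitem{JVV} M. Jerrum, L. Valiant, V. Vazirani, Random generation of combinatorial structures from a uniform distribution, \emph{Theoret. Comput. Sci.} 43 (1986).
\bibitem{KLM} R. Kannan, L. Lov\'asz, R. Montenegro, Blocking conductance and mixing in random walks, \emph{Combin. Probab. Comput.} 15 (2006).
\bibitem{KK} A. Karzanov, L. Khachiyan, On the conductance of order Markov chains, \emph{Order} 8 (1991).
\bibitem{LP} D. A. Levin, Y. Peres, \emph{Markov Chains and Mixing Times}, 2nd ed., Amer. Math. Soc., 2017.
\bibitem{MT} L. McShine, P. Tetali, On the mixing time of the triangulation walk and other Catalan structures, \emph{DIMACS Ser. Discrete Math. Theoret. Comput. Sci.} 43 (1999).
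\bibitem{MRS} M. Molloy, B. Reed, W. Steiger, On the mixing rate of the triangulation walk, \emph{DIMACS Ser. Discrete Math. Theoret. Comput. Sci.} 43 (1999).
\bibitem{MP} B. Morris, Y. Peres, Evolving sets, mixing and heat kernel bounds, \emph{Probab. Theory Related Fields} 133 (2005).
\bibitem{Pos} A. Postnikov, Permutohedra, associahedra, and beyond, \emph{Int. Math. Res. Not.} 2009, no. 6.
\bibitem{Suy} Y. Suyama, Toric weak Fano varieties associated to building sets, arXiv preprint, 2017.
\bibitem{Wil} D. B. Wilson, Mixing times of lozenge tiling and card shuffling Markov chains, \emph{Ann. Appl. Probab.} 14 (2004).
\end{thebibliography}

\end{document}
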